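\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Strong rigidity of cylinders and second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colding and Minicozzi that cylinders are strongly rigid: A gradient shrinking Ricci soliton that is close to a cylinder on a large compact set is that cylinder. The proof covers all dimensions and every compact factor allowed in their theorem.

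We show directly that the Euclidean factor splits off. If it did not, there would be an eigenfunction with a small but nonzero Hessian. The Bochner formula computes the second moment of this Hessian, and the answer is smaller than the uncertainty principle on the cylinder permits. There is no gauge fixing on a non-compact space, no pseudo-locality, and no iteration over scales.
\end{abstract}

\maketitle

\section{Introduction}

Rescalings of a Ricci flow converge to a singularity model only on compact sets. This raises a basic question:
\begin{itemize}
\item Does approximate knowledge of a compact piece determine the entire model?
\end{itemize}
Colding and Minicozzi, \cite{CM}, proved that for cylinders the answer is yes. We will derive their theorem from two integral identities and a compactness argument on one fixed set.

\subsection{What is strong rigidity?}

A \emph{shrinker} $(M^n,g,f)$ is a complete connected Riemannian manifold together with a smooth function satisfying
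\begin{align}\label{e:shrinker}
\Ric+\Hess_f=\frac12\,g \quad\text{and}\quad S+|\nabla f|^2=f\,.
\end{align}
Here $S$ is the scalar curvature. The second equation only fixes the additive constant in $f$, \cite{H}. No bound on the curvature is assumed.

Throughout, $(N^\ell,g_N)$ is closed and connected with $\Ric=\frac12\,g_N$, and $k=n-\ell$. The model shrinker is
\begin{align*}
\Sigma=N\times\RR^k\,,\qquad \bar g=g_N+dx^2\,,\qquad \bar f=\frac{|x|^2}{4}+\frac{\ell}{2}\,.
\end{align*}
The sub-level sets of $\bar f$ are the sets $\Sigma_R=N\times B_R$. We say that a shrinker $(M^n,g,f)$ is \emph{$(R,\epsilon)$-close} to $\Sigma$ if there is a smooth embedding $\Phi:\Sigma_R\to M$ with
\begin{align*}
\|\Phi^*g-\bar g\|_{C^3(\Sigma_R)}+\|f\circ\Phi-\bar f\|_{C^3(\Sigma_R)}<\epsilon\,.
\end{align*}
Two shrinkers are \emph{isomorphic} if some isometry between them matches the potentials.

\begin{Thm}[Colding--Minicozzi]\label{t:main}
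There exists $R=R(n)$ with the following property. If $N$ is a round sphere $\Sph^\ell$, or a quotient of one, then there is an $\epsilon>0$ so that every shrinker that is $(R,\epsilon)$-close to $\Sigma$ is isomorphic to $\Sigma$.
\end{Thm}

The theorem in \cite{CM} allows every $N$ that satisfies a spectral condition, called $(\star)$ there. Theorem \ref{t:rigid} below covers all of these. It will follow from a splitting theorem that needs no condition on the Einstein factor:

\begin{Thm}\label{t:split}
There exists $R=R(n)$ with the following property. Given any $N$ and $\delta>0$, there is an $\epsilon>0$ so that every shrinker that is $(R,\epsilon)$-close to $\Sigma$ is isomorphic to
\begin{align*}
\Big(N\times\RR^k,\ g'+dx^2,\ f'+\frac{|x|^2}{4}\Big)\,,
\end{align*}
where $(N,g',f')$ is a shrinker with $\|g'-g_N\|_{C^3}<\delta$.
\end{Thm}

What remains after Theorem \ref{t:split} is a classical linear argument on the closed manifold $N$.

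\subsection{Why does the shrinker split?}

Let $\cL=\Delta-\nabla_{\nabla f}$ be the drift Laplacian. An eigenfunction of $\cL$ with eigenvalue $\frac12$ has zero Hessian and splits off a line, \cite{CZ}. A shrinker close to $\Sigma$ has $k$ eigenvalues close to $\frac12$, and we must show that they equal $\frac12$. Suppose instead that $\cL\,v=-\mu\,v$ with $\mu$ slightly above $\frac12$. Then $\Hess_v$ is not zero, and we can normalize $|\Hess_v|^2\,\e^{-f}$ to be a probability measure. There are two ways to estimate the mean of $f$ for this measure:
\begin{enumerate}
\item \emph{The Hessian concentrates.} The function $w=f-\frac n2$ is itself an eigenfunction. Integrating the Bochner formula against it gives, on any shrinker,
\begin{align*}
\int w\,|\Hess_v|^2\,\e^{-f}=(\mu-1)\Big(\mu-\frac12\Big)\int w\,v^2\,\e^{-f}\,.
\end{align*}
The factor $\mu-1$ is negative, and the mean of $f$ comes out close to $\frac n2-1$.
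\item \emph{Eigentensors spread out.} The Hessian is an eigentensor of $L=\cL+2\Rm$. On $\Sigma$, separation of variables turns this equation into harmonic oscillators on $\RR^k$. No eigenstate of the oscillator has a smaller second moment than the ground state, so the mean of $f$ is at least about $\frac n2$.
\end{enumerate}
Theorems \ref{t:moment} and \ref{t:spread} make these two conflicting statements precise. The unknown part of $M$ causes no trouble, since $f$ is large there and can only raise the mean.

\subsection{Relation to earlier work}

Rigidity from a compact piece was first proved for cylinders in mean curvature flow by Colding, Ilmanen and Minicozzi, \cite{CIM}. For Ricci flow, Li and Wang, \cite{LW}, treated $\Sph^{n-1}\times\RR$ independently of \cite{CM}. The proof in \cite{CM} alternates between extending a comparison map and improving it. It uses pseudo-locality, polynomial growth estimates, a nonlinear gauge equation, and a second order expansion of the shrinker equation. Li and Zhang, \cite{LZ}, carried this scheme over to more factors. Fang and Li, \cite{FL}, then reached every Einstein $N$ that is rigid as a compact shrinker. Bamler and Lai, \cite{BL}, gave another proof for round cylinders, using a harmonic map heat flow gauge and their PDE--ODI principle. These methods give more than rigidity, including estimates for flows that are not solitons; see also \cite{L}. Our argument uses none of this machinery. It applies only to exact shrinkers and does not give an explicit $\epsilon$.

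Several ingredients come from earlier work. Finding eigenvalues near $\frac12$ by transplanting the coordinate functions, and studying the Hessians through their equation for $L$, are both taken from \cite{CM}, where they lead to an almost splitting. The closest precedent for our use of the second moment is in \cite{FL}. There the second variation of the shrinker equation is paired with $(|x|^2-2k)\,g_N$, and all positive Hermite degrees are shown to contribute with one sign. The identity in (1) plays a similar role, but it is exact and holds on the unknown shrinker itself. Statement (2) is a localized form of the classical virial theorem. Gap theorems for shrinkers with $n$, or nearly $n$, eigenvalues close to $\frac12$ are in \cite{LZZ}. The new step here is to play (1) against (2) to get an exact splitting.

\section{Concentration of the Hessian}\label{s:moment}

In this section $(M^n,g,f)$ is an arbitrary shrinker, and $L^2$ and $W^{1,2}$ are taken with the weight $\e^{-f}$. An eigenfunction with eigenvalue $\mu$ is a nonzero $v\in W^{1,2}$ with $\cL\,v=-\mu\,v$. We will prove the following bound:

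\begin{Thm}\label{t:moment}
If $v$ is an eigenfunction with eigenvalue $\mu\in\big[\frac12,\frac12+\frac1{32n}\big]$, then
\begin{align*}
\int\Big(f-\frac{n-1}{2}\Big)\,|\Hess_v|^2\,\e^{-f}\le-\frac16\int|\Hess_v|^2\,\e^{-f}\,.
\end{align*}
\end{Thm}

\subsection{Standard facts about shrinkers}

We quote two global results. First, $S\ge0$ by Chen, \cite{Ch}. Together with \eqref{e:shrinker} and its trace, this gives
\begin{align}\label{e:f}
\cL\,f=\frac n2-f\quad\text{and}\quad|\nabla f|^2\le f\,.
\end{align}
Second, we use the estimates of Cao and Zhou, \cite{CaZ}, in the form of lemmas 2.1 and 2.2 of \cite{HM}: The function $f$ attains its minimum at a point $q_0$, and
\begin{align}\label{e:growth}
f(q)\ge\frac14\,\big(d(q,q_0)-5n\big)_+^2\quad\text{and}\quad\Vol B_r(q_0)\le C(n)\,r^n\,.
\end{align}
In particular, $f$ is proper and $\int\e^{-f}<\infty$.

Fix, for the whole paper, a smooth nonincreasing $\chi:\RR\to[0,1]$ that is one on $(-\infty,1]$ and zero on $[2,\infty)$. For $s\ge1$, the functions $\eta_s=\chi(f/s)$ have compact support, increase with $s$, and are eventually one on any compact set. By \eqref{e:f}, there is a $C$ independent of $s$ with
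\begin{align}\label{e:cutoff}
|\nabla\eta_s|+|\langle\nabla\eta_s,\nabla f\rangle|+|\cL\,\eta_s|\le C\quad\text{and}\quad|\cL\,(\eta_s\,f)|\le C\,(1+f)\,.
\end{align}

If $u\in W^{1,2}$ has compact support, then \eqref{e:f} gives
\begin{align*}
\int\Big(f-\frac n2\Big)u^2\,\e^{-f}=2\int u\,\langle\nabla u,\nabla f\rangle\,\e^{-f}\le\int\Big(\frac12\,f\,u^2+2\,|\nabla u|^2\Big)\,\e^{-f}\,.
\end{align*}
Applying this to $\eta_s\,u$ and letting $s\to\infty$ yields the well-known inequality
\begin{align}\label{e:tail}
\int f\,u^2\,\e^{-f}\le\int\big(n\,u^2+4\,|\nabla u|^2\big)\,\e^{-f}\quad\text{for all }u\in W^{1,2}\,.
\end{align}
Since $f$ is proper, \eqref{e:tail} and Rellich's theorem show that $W^{1,2}$ embeds compactly in $L^2$. Thus $\cL$ has discrete spectrum $0=\mu_0<\mu_1\le\mu_2\le\cdots$, given by min-max, with smooth eigenfunctions; cf.\ \cite{CZ,HN}.

We work in orthonormal frames and sum over repeated indices. Our curvature convention is $\nabla_a\nabla_jY_i-\nabla_j\nabla_aY_i=\Rm_{ajib}Y_b$, so that $\Ric_{jb}=\Rm_{ajab}$. For a symmetric $2$-tensor $h$, set
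\begin{align*}
\Rm(h)_{ij}=\Rm_{iajb}\,h_{ab}\quad\text{and}\quad L\,h=\cL\,h+2\Rm(h)\,.
\end{align*}
Write $D_a=\nabla_a-f_a$, so that $\cL=D_a\nabla_a$. The next formulas are known (see \cite{BE,CM}), and we include the computation.

\begin{Lem}\label{l:commute}
If $v$ is a smooth function and $H=\Hess_v$, then
\begin{align*}
D_aH_{ai}=\nabla_i\Big(\cL\,v+\frac v2\Big)\quad\text{and}\quad L\,H=\Hess_{(\cL v+v)}\,.
\end{align*}
\end{Lem}

\begin{proof}
Commuting derivatives gives $D_aH_{ai}=\nabla_i\,\cL\,v+(\Ric_{ia}+f_{ia})\,v_a$, which is the first claim. By the contracted second Bianchi identity and \eqref{e:shrinker},
\begin{align*}
\nabla_a\Rm_{ajib}=\nabla_i\Ric_{jb}-\nabla_b\Ric_{ji}=\nabla_b\nabla_if_j-\nabla_i\nabla_bf_j=\Rm_{ajib}\,f_a\,,
\end{align*}
so $D_a\Rm_{ajib}=0$. Apply $D_a$ to the identity $\nabla_aH_{ji}=\nabla_jH_{ai}+\Rm_{ajib}\,v_b$ and commute once more:
\begin{align*}
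\cL\,H_{ji}&=D_a\nabla_jH_{ai}+\Rm_{ajib}\,H_{ab}\\
&=\nabla_jD_aH_{ai}+(\Ric_{ja}+f_{ja})\,H_{ai}+2\Rm_{ajib}\,H_{ab}\,.
\end{align*}
The three terms on the last line are $\Hess_{(\cL v+v/2)}$, $\frac12\,H$, and $-2\Rm(H)$.
\end{proof}

\subsection{The second moment}

Set $w=f-\frac n2$, so that $\cL\,w=-w$.

\begin{Pro}\label{p:identity}
If $v$ is an eigenfunction with eigenvalue $\mu$ and $\|v\|_{L^2}=1$, then the following integrals converge absolutely and
\begin{align}
\int|\Hess_v|^2\,\e^{-f}&=\mu\,\Big(\mu-\frac12\Big)\,,\label{e:mass}\\
\int w\,|\Hess_v|^2\,\e^{-f}&=(\mu-1)\Big(\mu-\frac12\Big)\int w\,v^2\,\e^{-f}\,,\label{e:second}\\
\int w\,v^2\,\e^{-f}&=2\,\mu+2\int v\,\Delta v\,\e^{-f}\,.\label{e:wv}
\end{align}
\end{Pro}

\begin{proof}
The eigenvalue equation and the first claim in Lemma \ref{l:commute} give
\begin{align*}
\frac12\,\cL\,v^2=|\nabla v|^2-\mu\,v^2\quad\text{and}\quad\frac12\,\cL\,|\nabla v|^2=|\Hess_v|^2-\Big(\mu-\frac12\Big)|\nabla v|^2\,.
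\end{align*}
Hence, for every smooth $\zeta$ with compact support,
\begin{equation}\label{e:test}
\begin{aligned}
\int\zeta\,|\nabla v|^2\,\e^{-f}&=\int\Big(\mu\,\zeta+\frac12\,\cL\,\zeta\Big)\,v^2\,\e^{-f}\,,\\
\int\zeta\,|\Hess_v|^2\,\e^{-f}&=\int\Big(\Big(\mu-\frac12\Big)\zeta+\frac12\,\cL\,\zeta\Big)\,|\nabla v|^2\,\e^{-f}\,.
\end{aligned}
\end{equation}
Take $\zeta=\eta_s$ and let $s\to\infty$. Monotone convergence applies on the left and, by \eqref{e:cutoff}, dominated convergence applies on the right. So \eqref{e:test} holds for $\zeta=1$, which gives \eqref{e:mass}.

Both $v$ and $|\nabla v|$ are now in $W^{1,2}$, so $\int f\,(v^2+|\nabla v|^2)\,\e^{-f}$ is finite by \eqref{e:tail}. We can therefore take the same limit with $\zeta=\eta_s\,f$. Thus \eqref{e:test} holds for $\zeta=f$, with both sides finite, and by linearity for $\zeta=w$. Since $\cL\,w=-w$, it reads
\begin{align*}
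\int w\,|\nabla v|^2\,\e^{-f}&=\Big(\mu-\frac12\Big)\int w\,v^2\,\e^{-f}\,,\\
\int w\,|\Hess_v|^2\,\e^{-f}&=(\mu-1)\int w\,|\nabla v|^2\,\e^{-f}\,.
\end{align*}
This is \eqref{e:second}. Finally, $w=-\cL\,f$ gives $\int\eta_s\,w\,v^2\,\e^{-f}=\int\langle\nabla f,\nabla(\eta_s\,v^2)\rangle\,\e^{-f}$. By \eqref{e:f}, \eqref{e:cutoff} and dominated convergence,
\begin{align*}
\int w\,v^2\,\e^{-f}=2\int v\,\langle\nabla f,\nabla v\rangle\,\e^{-f}\,.
\end{align*}
Substituting $\langle\nabla f,\nabla v\rangle=\Delta v+\mu\,v$ gives \eqref{e:wv}.
\end{proof}

Note that \eqref{e:mass} contains the known facts that $\mu_1\ge\frac12$ and that a nonconstant eigenfunction has zero Hessian exactly when $\mu=\frac12$.

\begin{proof}[Proof of Theorem \ref{t:moment}]
Normalize $\|v\|_{L^2}=1$ and set $\theta=\mu^{-1}\int v\,\Delta v\,\e^{-f}$. Proposition \ref{p:identity} gives
\begin{align*}
\int w\,|\Hess_v|^2\,\e^{-f}=-2\,(1-\mu)\,(1+\theta)\int|\Hess_v|^2\,\e^{-f}\,.
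\end{align*}
Since $|\Delta v|^2\le n\,|\Hess_v|^2$, the Cauchy--Schwarz inequality and \eqref{e:mass} give
\begin{align*}
\theta^2\le\frac n\mu\,\Big(\mu-\frac12\Big)\le\frac1{16}\,.
\end{align*}
Therefore $2\,(1-\mu)(1+\theta)\ge\frac{15}{16}\cdot\frac34>\frac23$. The theorem follows because $f-\frac{n-1}2=w+\frac12$.
\end{proof}

\section{An uncertainty principle on the cylinder}\label{s:spread}

We show next that the integral in Theorem \ref{t:moment} has the opposite sign for eigentensors on the model. Assume that $k\ge1$.

\begin{Thm}\label{t:spread}
There exists $\rho_0=\rho_0(k)$ so that if $\rho\ge\rho_0$, $c\in\RR$, and $h$ is a $C^2$ symmetric $2$-tensor on $\overline{\Sigma_\rho}$ with $L\,h=c\,h$, then
\begin{align*}
\int_{\Sigma_\rho}\Big(\bar f-\frac{n-1}{2}\Big)\,|h|^2\,\e^{-\bar f}\ge0\,.
\end{align*}
\end{Thm}

No boundary condition is imposed. The theorem reduces to a statement about functions on a Euclidean ball:

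\begin{Lem}\label{l:virial}
There exists $\rho_0=\rho_0(k)$ so that if $\rho\ge\rho_0$, $\lambda\in\RR$, and $p\in C^2(\overline{B_\rho})$ satisfies $\Delta p-\frac12\langle x,\nabla p\rangle=-\lambda\,p$ on $B_\rho\subset\RR^k$, then
\begin{align*}
\int_{B_\rho}\Big(\frac{|x|^2}{4}-\frac{k-1}{2}\Big)\,p^2\,\e^{-\frac{|x|^2}4}\ge0\,.
\end{align*}
\end{Lem}

For a Hermite polynomial $p$ of degree $d$ on all of $\RR^k$, the mean of $\frac{|x|^2}4$ against $p^2\,\e^{-|x|^2/4}$ is exactly $\frac k2+d$. We insert a cutoff in the usual proof of this. The uniformity in $\lambda$ is what will make $R$ independent of $N$.

\begin{proof}
In this proof, integrals are over $B_\rho$ with Lebesgue measure, $C$ depends only on $k$, and $\rho$ is large depending only on $k$. Set
\begin{align*}
\psi=p\,\e^{-\frac{|x|^2}8}\,,\qquad V=\frac{|x|^2}{16}\,,\qquad E=\lambda+\frac k4\,.
\end{align*}
The equation for $p$ becomes $\Delta\psi=(V-E)\,\psi$, so that
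\begin{align}\label{e:energy}
\frac12\,\Delta\psi^2=|\nabla\psi|^2+(V-E)\,\psi^2\,.
\end{align}
We may assume that $\int\psi^2=1$. The claim is then that $m=4\int V\psi^2$ is at least $\frac{k-1}2$, so we may also assume that $m\le\frac k2$. It follows that $\int_{|x|\ge\rho/3}\psi^2\le18\,k\,\rho^{-2}$.

Let $\phi=\chi(3|x|/\rho)$ and $b=\phi+\langle x,\nabla\phi\rangle$. These are fixed smooth functions of $x/\rho$ with compact support in $B_\rho$. They equal one on $B_{\rho/3}$ and satisfy $b\le\phi\le1$. Hence
\begin{align}\label{e:core}
\int\phi^2\,\psi^2\ge1-C\rho^{-2}\quad\text{and}\quad\int b\,\psi^2\ge1-C\rho^{-2}\,.
\end{align}
Multiplying the equation for $p$ by $\phi^2\,p\,\e^{-|x|^2/4}$ and integrating by parts gives
\begin{align*}
0\le\int|\nabla(\phi\,p)|^2\,\e^{-\frac{|x|^2}4}=\int\big(\lambda\,\phi^2+|\nabla\phi|^2\big)\,\psi^2\,.
\end{align*}
Thus $\lambda\ge-C\rho^{-2}$, and so
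\begin{align}\label{e:ground}
2\,E\ge\frac k2-C\rho^{-2}\,.
\end{align}

Now let $X=\phi\,x$. The equation for $\psi$ and \eqref{e:energy} give the Rellich--Pohozaev identity
\begin{multline*}
\dv\Big(2\,\langle X,\nabla\psi\rangle\,\nabla\psi-\big(|\nabla\psi|^2+(V-E)\,\psi^2\big)X\Big)\\
=2\,\langle\nabla_{\nabla\psi}X,\nabla\psi\rangle-\langle X,\nabla V\rangle\,\psi^2-\frac12\,(\dv X)\,\Delta\psi^2\,.
\end{multline*}
Here $\langle X,\nabla V\rangle=2\,\phi\,V$. The symmetric matrix $\nabla X$ has eigenvalue $b$ in the radial direction and $\phi\ge b$ in the others. Integrating the identity therefore gives
\begin{align*}
2\int b\,|\nabla\psi|^2\le\int\Big(2\,\phi\,V+\frac12\,\Delta\dv X\Big)\,\psi^2\,.
\end{align*}
By \eqref{e:energy}, the left side equals $\int\big(\Delta b+2\,(E-V)\,b\big)\,\psi^2$. We conclude that
\begin{align*}
2\,E\int b\,\psi^2\le\int\Big(2\,(\phi+b)\,V+\frac12\,\Delta\dv X-\Delta b\Big)\,\psi^2\le m+C\rho^{-2}\,,
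\end{align*}
where we used that $\dv X=b+(k-1)\,\phi$ is also a fixed function of $x/\rho$. With \eqref{e:core} and \eqref{e:ground}, this gives $m\ge\frac k2-C\rho^{-2}\ge\frac{k-1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spread}]
The bundle of symmetric $2$-tensors on $\Sigma$, with its connection, is pulled back from the bundle $\mathrm{Sym}^2(T^*N\oplus\RR^k)$ over $N$, and the curvature does not depend on $x$. Thus
\begin{align*}
L=\Delta_{\RR^k}-\frac12\sum_i x_i\,\partial_{x_i}+A\,,
\end{align*}
where $A=\Delta_N+2\Rm$ is a self-adjoint elliptic operator on that bundle over the closed manifold $N$. Choose an $L^2(N)$-orthonormal basis of smooth sections with $A\,e_a=\nu_a\,e_a$, and set $p_a(x)=\int_N\langle h(\cdot,x),e_a\rangle$. Each $p_a$ satisfies the equation in Lemma \ref{l:virial} with $\lambda=\nu_a-c$. We have $\int_N|h(\cdot,x)|^2=\sum_ap_a(x)^2$ and $\bar f-\frac{n-1}2=\frac{|x|^2}4-\frac{k-1}2$. Summing the lemma over $a$ gives the theorem.
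\end{proof}

\section{Exact splitting}\label{s:split}

We now combine the two estimates to prove Theorem \ref{t:split}. If $k=0$, then $\Phi$ is a diffeomorphism from $N$ to $M$ and there is nothing to prove, so assume that $k\ge1$.

We first fix the scale. Let $\phi=\chi(3|x|/\rho)$ as before. On $\RR^k$ with the weight $\e^{-|x|^2/4}$, the Rayleigh quotient of $\phi\,x_1$ tends, as $\rho\to\infty$, to that of $x_1$, which is $\frac12$. Choose $\rho=\rho(n)\ge30\,n$ so that, for each $1\le k\le n$, this quotient is less than $\frac12+\frac1{32n}$ and $\rho\ge\rho_0(k)$. Set $R=\rho+1$.

In this section, $(M_j,g_j,f_j)$ is a sequence of shrinkers that are $(R,\epsilon_j)$-close to $\Sigma$ with $\epsilon_j\to0$. We identify $\Sigma_R$ with its image in $M_j$.

\begin{Pro}\label{p:half}
For all large $j$, we have $\mu_1(M_j)=\dots=\mu_k(M_j)=\frac12$.
\end{Pro}

We need two simple consequences of closeness.

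\begin{Lem}\label{l:close}
For all large $j$:
\begin{enumerate}
\item $f_j>\frac n2$ on $M_j\setminus\Sigma_\rho$.
\item $\mu_k(M_j)\le\frac12+\frac1{32n}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{e:growth}, any two points of $\{f_j\le\frac n2\}$ are within distance $10\,n+2\sqrt{2n}\le13\,n$. For $j$ large, this set contains $N\times\{0\}$, since $f_j\to\frac\ell2$ there. Also, any curve that starts in $N\times\{0\}$ and leaves $\Sigma_\rho$ has length at least $\frac\rho2\ge15\,n$. This gives (1).

For a unit vector $a\in\RR^k$, let $u_a=\phi\,\langle a,x\rangle$, extended by zero to $M_j$. On $\Sigma$, this function has mean zero, and its Rayleigh quotient is the one used to choose $\rho$. The weighted integrals of $u_a$, $u_a^2$ and $|\nabla u_a|^2$ over $M_j$ converge, uniformly in $a$, to those over $\Sigma$. For every constant $c$,
\begin{align*}
\int(u_a+c)^2\,\e^{-f_j}\ge\int u_a^2\,\e^{-f_j}-\frac{\big(\int u_a\,\e^{-f_j}\big)^2}{\int\e^{-f_j}}\,.
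\end{align*}
The last term tends to zero, since its denominator is bounded below by the contribution of $\Sigma_\rho$. So, for $j$ large, the Rayleigh quotient on $M_j$ is at most $\frac12+\frac1{32n}$ on the $(k+1)$-dimensional span of $1,\phi\,x_1,\dots,\phi\,x_k$. Min-max gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:half}]
Suppose not. Since $\mu_1\ge\frac12$, Lemma \ref{l:close} gives a subsequence along which
\begin{align*}
\frac12<\mu_k(M_j)\le\frac12+\frac1{32n}
\end{align*}
and $\mu_k(M_j)$ converges to some $\mu$. By \eqref{e:mass}, an eigenfunction for $\mu_k(M_j)$ has nonzero Hessian. Let $h_j$ be this Hessian, scaled so that $\int_{M_j}|h_j|^2\,\e^{-f_j}=1$. Theorem \ref{t:moment} and (1) in Lemma \ref{l:close} give
\begin{align}\label{e:negative}
\int_{\Sigma_\rho}\Big(f_j-\frac{n-1}2\Big)|h_j|^2\,\e^{-f_j}\le\int_{M_j}\Big(f_j-\frac{n-1}2\Big)|h_j|^2\,\e^{-f_j}\le-\frac16\,,
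\end{align}
where norms and volumes are those of $g_j$.

By Lemma \ref{l:commute}, $L_j\,h_j=(1-\mu_k(M_j))\,h_j$, where $L_j$ is the operator $L$ of $M_j$. In local coordinates on $\Sigma_R$, this is a linear elliptic system with scalar principal part. Its coefficients involve at most two derivatives of $g_j$ and one of $f_j$, so they converge in $C^1$. The $h_j$ are bounded in $L^2(\Sigma_R)$, so interior elliptic estimates bound them in $C^{2,\alpha}(\overline{\Sigma_\rho})$ for $\alpha\in(0,1)$. A subsequence converges in $C^2(\overline{\Sigma_\rho})$ to a solution of $L\,h=(1-\mu)\,h$ on the model. Passing to the limit in \eqref{e:negative} gives
\begin{align*}
\int_{\Sigma_\rho}\Big(\bar f-\frac{n-1}2\Big)\,|h|^2\,\e^{-\bar f}\le-\frac16\,.
\end{align*}
This contradicts Theorem \ref{t:spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
It is enough to show that any sequence $M_j$ as above has a subsequence that splits as claimed, with cross-sections converging to $g_N$ in $C^3$.

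\vskip1mm
\noindent{\bf Step 1: The product structure.} This is the equality case from \cite{CZ}. For $j$ large, Proposition \ref{p:half} gives independent eigenfunctions $v_1,\dots,v_k$ on $M_j$ with eigenvalue $\frac12$; we suppress their dependence on $j$. Their gradients are parallel by \eqref{e:mass}. No nontrivial combination of the $v_i$ is constant, so we can make the gradients pointwise orthonormal by a linear change.

Since $M_j$ is complete, the flows of these fields give an isometry $M_j=N_j\times\RR^k$. Here $v=(v_1,\dots,v_k)$ is the projection to $\RR^k$, and $N_j=\{v=0\}$ is complete and connected. As $\Delta v_i=0$, the eigenvalue equation says that
\begin{align}\label{e:linear}
\langle\nabla f_j,\nabla v_i\rangle=\frac{v_i}2\,.
\end{align}
Therefore $f_j=f_j'+\frac{|v|^2}4$ for a function $f_j'$ on $N_j$. Both equations in \eqref{e:shrinker} pass to $N_j$ with the potential $f_j'$.

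\vskip1mm
\noindent{\bf Step 2: The cross-section.} On $\overline{\Sigma_\rho}$, the $v_i$ are bounded in $C^1$ by \eqref{e:linear} and $|\nabla v_i|=1$. In coordinates, $\Hess_{v_i}=0$ reads $\partial_a\partial_bv_i=\Gamma_{ab}^c\,\partial_cv_i$, and the Christoffel symbols of $g_j$ converge in $C^2$. So, along a subsequence, the $v_i$ converge in $C^1$ and then, by this equation, in $C^4$.

The limits have zero Hessian and orthonormal gradients for $\bar g$. They are constant on each $N\times\{x\}$, since this is closed and totally geodesic. Hence they are affine in $x$, and they vanish at $x=0$ by \eqref{e:linear}. After an orthogonal change of the $v_i$, we have $v\to x$ in $C^4(\overline{\Sigma_\rho})$.

By the implicit function theorem, for $j$ large there are smooth maps $\sigma_j:N\to B_1$ with $v(y,\sigma_j(y))=0$ and $\sigma_j\to0$ in $C^4$. The map $y\mapsto(y,\sigma_j(y))$ embeds the closed $\ell$-manifold $N$ in the connected $\ell$-manifold $N_j$, so it is a diffeomorphism. The pull-backs of $g_j$ by these maps converge to $g_N$ in $C^3$.
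\end{proof}

\section{The compact factor and strong rigidity}\label{s:rigid}

Let $L_N=\Delta+2\Rm$ act on symmetric $2$-tensors on $N$. The general form of strong rigidity uses the condition:
\begin{itemize}
\item[(K)] If $h$ is a trace-free symmetric $2$-tensor on $N$ and $L_N\,h=0$, then $h=0$.
\end{itemize}

\begin{Thm}\label{t:rigid}
There exists $R=R(n)$ with the following property. If $N$ satisfies (K), then there is an $\epsilon>0$ so that every shrinker that is $(R,\epsilon)$-close to $\Sigma$ is isomorphic to $\Sigma$.
\end{Thm}

Condition $(\star)$ of \cite{CM} is the bound $\|h\|_{W^{1,2}}\le C\,\|L\,h\|_{L^2}$ for trace-free symmetric $2$-tensors on $\Sigma$ that are tangent to $N$ and have $h,L\,h\in L^2$. Taking $h$ independent of $x$ shows that $(\star)$ implies (K). So Theorem \ref{t:rigid} contains the general theorem of \cite{CM}.

We need the fact that (K) makes $N$ isolated among compact shrinkers. This is standard deformation theory, cf.\ \cite{PS,K}, and essentially the same argument appears in \cite{CM}. We include it for completeness.

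\begin{Lem}\label{l:compact}
If $N$ satisfies (K), then there is a $\delta>0$ so that every shrinker $(N,g',f')$ with $\|g'-g_N\|_{C^3}<\delta$ is isomorphic to $(N,g_N,\frac\ell2)$.
\end{Lem}

\begin{proof}
All operators and norms are those of $g_N$, and $C$ depends on $N$. We use Ebin's slice theorem, \cite{E}, in the following form (see also theorem 2.4 in \cite{LZ}). Fix $\alpha\in(0,1)$. If $g'$ is sufficiently $C^{2,\alpha}$-close to $g_N$, then there is a $C^{3,\alpha}$ diffeomorphism $\varphi$ of $N$ with
\begin{align*}
\dv\,(\varphi^*g')=0\quad\text{and}\quad\|\varphi-\mathrm{id}\|_{C^{3,\alpha}}\le C\,\|g'-g_N\|_{C^{2,\alpha}}\,.
\end{align*}
Set $h=\varphi^*g'-g_N$ and $u=f'\circ\varphi$. Then $\dv h=0$ and $\|h\|_{C^2}\le C\,\delta$.

For a function $\zeta$, we have $L_N(\zeta\,g_N)=(\Delta\zeta+\zeta)\,g_N$. Being self-adjoint, $L_N$ therefore preserves both pure trace and trace-free tensors. By (K), any tensor in its kernel has the form $\zeta\,g_N$ with $\Delta\zeta=-\zeta$. If this tensor is divergence-free, then $\zeta$ is constant and hence zero. Thus $L_N$ is injective on divergence-free tensors, and the elliptic estimate and Rellich's theorem give
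\begin{align}\label{e:coercive}
\|h\|_{W^{2,2}}\le C\,\|L_N\,h\|_{L^2}\,.
\end{align}

Since $\dv h=0$, the derivative of $\Ric$ at $g_N$ in the direction $h$ is $\frac12\,(h-L_N\,h-\Hess_{\Tr h})$; see 1.174 in \cite{Be}. The Hessians of $u$ for $g_N+h$ and for $g_N$ differ by at most $C\,|\nabla h|\,|\nabla u|$. So the shrinker equation for $(g_N+h,u)$ can be written
\begin{align*}
L_N\,h+\Hess_{(\Tr h-2u)}=Q\,,\qquad|Q|\le C\,\delta\,\big(|h|+|\nabla h|+|\nabla u|\big)\,.
\end{align*}
The two terms on the left are $L^2$-orthogonal. Indeed, for smooth $\zeta$, Lemma \ref{l:commute} and $\dv h=0$ give
\begin{align*}
\int_N\langle L_N\,h,\Hess_\zeta\rangle=\int_N\langle h,\Hess_{(\Delta\zeta+\zeta)}\rangle=0\,,
\end{align*}
and the first integral then vanishes for all $\zeta\in C^2$ by density. Hence each of the two terms has $L^2$ norm at most $\|Q\|_{L^2}$. Using \eqref{e:coercive} and $\|\nabla u\|_{L^2}\le C\,\|\Delta u\|_{L^2}$, we get
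\begin{align*}
\|h\|_{W^{2,2}}+\|\nabla u\|_{L^2}\le C\,\|Q\|_{L^2}\le C\,\delta\,\big(\|h\|_{W^{2,2}}+\|\nabla u\|_{L^2}\big)\,.
\end{align*}
For $\delta$ small, this forces $h=0$ and $\nabla u=0$. Finally, $u=S=\frac\ell2$ by \eqref{e:shrinker}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:rigid}]
Take $\delta$ from Lemma \ref{l:compact}, and then $R$ and $\epsilon$ from Theorem \ref{t:split}. A shrinker that is $(R,\epsilon)$-close to $\Sigma$ is the product of the Gaussian $\RR^k$ with a shrinker $(N,g',f')$. By the lemma, this factor is isomorphic to $(N,g_N,\frac\ell2)$. This proves Theorem \ref{t:rigid}.

If $N$ is a round sphere or a quotient of one, then its sectional curvature is $\frac1{2(\ell-1)}$. On trace-free tensors, $L_N=\Delta-\frac1{\ell-1}$ is then negative definite. So (K) holds and Theorem \ref{t:main} follows.
\end{proof}

Condition (K) entered only through the conclusion of Lemma \ref{l:compact}. Theorem \ref{t:rigid} therefore holds for every Einstein $N$ that is isolated among compact shrinkers in that sense. For smooth closeness, this recovers the theorem of Fang and Li on products, \cite{FL}.

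\begin{thebibliography}{CIM}

\bibitem[BE]{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[BL]{BL} R. H. Bamler and Y. Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.

\bibitem[Be]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CaZ]{CaZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem[CZ]{CZ} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017), 1650001.

\bibitem[CIM]{CIM} T. H. Colding, T. Ilmanen and W. P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES 121 (2015), 363--382.

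\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, Publ. Math. IH\'ES 142 (2025), 75--152.

\bibitem[E]{E} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. XV, Amer. Math. Soc., 1970, 11--40.

\bibitem[FL]{FL} H. Fang and Y. Li, \emph{On the rigidity of generalized cylinders}, arXiv:2611.33641.

\bibitem[H]{H} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[HM]{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

\bibitem[HN]{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem[K]{K} K. Kr\"oncke, \emph{Rigidity and infinitesimal deformability of Ricci solitons}, J. Geom. Anal. 26 (2016), 1795--1807.

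\bibitem[LZZ]{LZZ} C. Li, H. Zhang and X. Zhang, \emph{Rigidity of eigenvalues of shrinking Ricci solitons}, arXiv:2405.10495.

\bibitem[L]{L} Y. Li, \emph{Strong uniqueness of generalized cylindrical tangent flows}, arXiv:2611.41106.

\bibitem[LW]{LW} Y. Li and B. Wang, \emph{Rigidity of the round cylinders in Ricci shrinkers}, J. Differential Geom. 127 (2024), 817--897.

\bibitem[LZ]{LZ} Y. Li and W. Zhang, \emph{On the rigidity of Ricci shrinkers}, arXiv:2305.06143.

\bibitem[PS]{PS} F. Podest\`a and A. Spiro, \emph{On moduli spaces of Ricci solitons}, J. Geom. Anal. 25 (2015), 1157--1174.

\end{thebibliography}

\end{document}
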